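# Isolated quantum heat engine at the second-law limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a heat engine from $N$ cold bosons in a split harmonic trap, with the two wells serving as finite hot and cold baths, and prove that it is asymptotically optimal. In a cycle of at most $K+2$ trap periods it delivers the maximum work allowed by the second law, up to a relative error $O(1/K)$ and a term that vanishes for a large degenerate gas. At a fixed cycle time, its efficiency can also be made to approach the Carnot value while its output diverges. The proof follows the exact quantum dynamics and assumes neither thermalization nor quasistatic driving. Degeneracy is essential: at temperatures proportional to $N$, no collisionless cycle attains the maximum work.

---

When the baths of a heat engine are finite, the whole machine can be treated as one isolated quantum system. The second law then limits the work it can deliver, but does not say whether a real gas, driven through a few controls for a finite time, can reach that limit. In this Letter we show that cold bosons in a double well can.

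Fialko and Hallwood [1] proposed this system as an engine with a finite quantum bath. They simulated a two-band model and found an efficiency of 0.14 for one well, against a Carnot value of 0.15. The work outputs of the two wells cancel, however, so the system as a whole delivers none. Later dynamical studies treated oscillator baths [2], a phonon refrigerator [3], and an Otto cycle of tunnel-coupled Bose gases that needs chemical work to run [4]. Their performance was obtained numerically.

A second line of work concerns fundamental limits. Tajima and Hayashi [5] found the optimal efficiency with finite baths, and Ito and Hayashi [6] extended it to ideal gases that exchange particles. These optima are attained by unitaries that reorder the many-body spectrum, with no restriction on complexity or duration. Other nearly reversible protocols with finite baths use engineered spectra or prescribed sequences of collisions [7–9].

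Here the optimum is reached asymptotically with four controls, in a time independent of $N$. To our knowledge this is the first such proof for an isolated gas with a microscopic Hamiltonian. The cycle reorders the single-particle levels by dividing and reconnecting the trap. Reordering of this kind has been studied for slowly driven single particles [10] and as a source of work [11,12]. The new steps are bounds, uniform in energy, on the cost of deforming the trap and of closing it in finite time.

We use units $\hbar=m=\omega_0=k_B=1$, where $\omega_0$ is the resting trap frequency. The Hamiltonian is

$$
H=\sum_{i=1}^N\Big[\frac{p_i^2}{2}+V(x_i)+\gamma\,\delta(x_i)\Big]+g\sum_{i<j}\delta(x_i-x_j),\tag{1}
$$

with $V=\omega_L^2x^2/2$ for $x<0$ and $V=\omega_R^2x^2/2$ for $x>0$. The controls are $\omega_L$, $\omega_R$, the barrier strength $\gamma$ and the coupling $g$. No band truncation is made.

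At rest, $\omega_L=\omega_R=1$, the barrier is closed ($\gamma=\infty$), and $0\le g\le1$. Each well is then half an oscillator with levels $2k+3/2$, and $H=H_L+H_R+3N/2$. Here $H_r=H_r^0+I_r$, where $H_r^0=\sum_{k\ge0}2k\,n_{r,k}$ and $I_r\geq0$ is the interaction in well $r$.

The initial state $\rho_0$ has $N/2$ atoms in each well, in canonical states at temperature $T_h$ on the left and $T_c<T_h$ on the right. We put $T=(T_h+T_c)/2$ and assume $1\le T\le N$. The constant $C$, which may change from line to line, and the constants in $O(\cdot)$ depend only on $T_h/T_c$. Finite-size errors will be measured by

$$
\varepsilon=\frac NT\ln^4N+\frac{gN^2}{T}+Te^{-N/T_h}.\tag{2}
$$

We have $\varepsilon\ll T$ whenever $\sqrt N\ln^2N\ll T\ll N$ and $g\ll T^2/N^2$. This includes the scaling $g\propto1/N$ of Ref. [1].

We first collect two facts about a well at rest. Let $u(x)=-\ln(1-e^{-x})$ and $a=\pi^2/12$. The partition function of $M$ noninteracting atoms at temperature $\theta$ is given by $\ln Z_M^0=\sum_{k=1}^Mu(2k/\theta)$ [13]. Comparing the sum with an integral, and using $u(x)\le\ln(1+1/x)$ and $\int_b^\infty u\le\pi^2e^{-b}/6$, gives

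$$
a\theta-a\theta e^{-2M/\theta}-1-\ln(1+\theta)\le\ln Z_M^0\le a\theta.\tag{3}
$$

The second fact is that, in any state evolving under $H_L^0+H_R^0$, the average over one period obeys

$$
\frac1{2\pi}\int_0^{2\pi}\langle I_L+I_R\rangle\,ds\le\tfrac12gN^2.\tag{4}
$$

To see this, take two atoms in the same well and extend their wavefunction oddly in both coordinates. Normalizing the extension halves $\langle\delta(x_1-x_2)\rangle$. The coordinate $(x_1-x_2)/\sqrt2$ is an ordinary oscillator, whose coherences average to zero over a period and whose eigenstates have density at most $\pi^{-1/2}$ at the origin. Each pair therefore contributes at most $g\sqrt{2/\pi}$. Pairs in different wells contribute nothing.

Closeness to thermal equilibrium can now be quantified. For any $N$-atom state $\rho$ with entropy $S(\rho)$, define

$$
\Sigma(\rho;T_1,T_2)=\frac{\langle H_L\rangle}{T_1}+\frac{\langle H_R\rangle}{T_2}+a(T_1+T_2)+\ln(N+1)-S(\rho).\tag{5}
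$$

The atoms can be shared between the wells in $N+1$ ways and $I_r\ge0$, so Eq. (3) gives $\mathrm{Tr}\,e^{-H_L/T_1-H_R/T_2}\le(N+1)e^{a(T_1+T_2)}$. Thus $\Sigma$ is at least the relative entropy of $\rho$ to the state proportional to $e^{-H_L/T_1-H_R/T_2}$. In particular $\Sigma\ge0$, which is the second law for these baths. If effective temperatures are defined by $\langle H_r\rangle=a\theta_r^2$, then

$$
\Sigma(\rho;T_1,T_2)=\frac{a(\theta_L-T_1)^2}{T_1}+\frac{a(\theta_R-T_2)^2}{T_2}+\Sigma(\rho;\theta_L,\theta_R),\tag{6}
$$

and all three terms are nonnegative.

For the initial state, the Gibbs variational principle gives $\ln Z\ge\ln Z^0-\langle I_r\rangle/\theta$ in each well, with the average taken in the ideal thermal state. That state is stationary, so Eq. (4) applies. Together with Eq. (3), this yields

$$
\Sigma_0\equiv\Sigma(\rho_0;T_h,T_c)\le C\varepsilon.\tag{7}
$$

The engine cycle is specified by an integer $K\ge1$ and a temperature step $0<d\le(T_h-T_c)/2$. Its target temperatures are $T_h'=T_h-d$ and $T_c'=T_c+d$. It uses the traps $V_\lambda$ with

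$$
\omega_L=\frac1{2\lambda},\qquad\omega_R=\frac1{2(1-\lambda)},\tag{8}
$$

in all of which the classical period is $2\pi$. Put $\lambda_0=T_h/2T$ and $\lambda_K=T_h'/2T$. There are four strokes.

(a) The interaction is switched off. With the barrier closed, the trap is changed to $V_{\lambda_0}$. Each well goes from its old frequency $\omega$ to its new frequency $\omega'$ by spending a quarter period at $\sqrt{\omega\omega'}$. The hot gas expands and the cold gas is compressed until both are at temperature $T$.

(b) The barrier is removed suddenly, and $\lambda$ is changed from $\lambda_0$ to $\lambda_K$ in $K$ equal jumps. Each jump follows a waiting time drawn uniformly from $[0,2\pi]$. This stroke carries entropy from left to right.

(c) The barrier is raised through the values $\gamma_j=2^j-1$, $j=0,1,2,\dots$. The time spent at $\gamma_j$ is drawn uniformly from $[0,(j+1)^{-3}]$.

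(d) Both frequencies are returned to 1 by the method of stroke (a). After a waiting time drawn uniformly from $[0,2\pi]$, the interaction is restored.

The waiting times are independent and are drawn in advance, so no measurement or feedback is involved. Randomized waiting is borrowed from eigenpath traversal algorithms [14]. Since $\omega_r\ge1/2$, the cycle lasts at most $2\pi(K+1)+\sqrt2\,\pi+\zeta(3)<2\pi(K+2)$.

Let $\rho_1$ be the final state and $\Sigma_1=\Sigma(\rho_1;T_h',T_c')$. Our main result is

$$
\boxed{\ \overline{\Sigma_1}\le C\Big(\frac{d^2}{KT}+\varepsilon\Big),\ }\tag{9}
$$

where the bar is the mean over waiting times. Because $\Sigma_1\ge0$, all but a fraction $p$ of the schedules obey this bound with $C/p$ in place of $C$.

To prove Eq. (9), we follow the mean energy per atom, $E$. The atoms do not interact during the cycle, so $E$ is determined by the one-body density matrix. Write $\Phi=H_L/T_h+H_R/T_c$ and $\Phi'=H_L/T_h'+H_R/T_c'$.

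Stroke (a) is a standard frictionless protocol [15]. A quarter period at frequency $w=\sqrt{\omega\omega'}$ maps $x\to p/w$ and $p\to-wx$. It therefore maps $p^2+\omega'^2x^2$ to $(\omega'/\omega)(p^2+\omega^2x^2)$. The same holds for a half oscillator, which is the odd sector of a full one. The new frequencies are $T/T_h$ and $T/T_c$, so

$$
E_a\le T\langle\Phi\rangle_0/N+C,\tag{10}
$$

where $C$ accounts for the zero-point energy. Removing the barrier leaves the energy unchanged, because the wavefunction vanishes at $x=0$.

For stroke (b) we need the eigenvalues $e_n$ of $h=p^2/2+V_\lambda$, for $1/2\le\lambda\le\lambda_0$. This split oscillator is known to have an asymptotically equidistant spectrum [16]. We derive the uniform version required here,

$$
\big|e_n-n-\tfrac12\big|\le\frac C{n+1},\qquad|\partial_\lambda e_n|\le C.\tag{11}
$$

At energy $e$, the decaying solution on side $r$ is the parabolic cylinder function $D_\nu(\sqrt{2\omega_r}|x|)$, with $\nu=2y_r-1/2$, $y_L=\lambda e$ and $y_R=(1-\lambda)e$. Its value and its derivative with respect to $|x|$ at the origin are proportional to $\cos\chi_r$ and $A_r\sin\chi_r$ [17], where

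$$
\chi_r=\pi y_r-\frac\pi4,\qquad A_r=\sqrt{2e}\;\frac{\Gamma(y_r+3/4)}{\sqrt{y_r}\,\Gamma(y_r+1/4)}.
$$

Matching the two sides gives

$$
F\equiv\cos\pi e-\xi\sin[\pi e(1-2\lambda)]=0,\qquad\xi=\frac{A_R-A_L}{A_R+A_L}.\tag{12}
$$

Since $|\xi|<1$, no eigenvalue is an integer. Continuity from the harmonic case $\lambda=1/2$ then gives $n<e_n<n+1$. Also $e_0\ge1/4$, because $\omega_r\ge1/2$.

By Stirling's expansion, $\ln(A_r/\sqrt{2e})$ is $O(1/y_r)$ and its $y_r$-derivative is $O(1/y_r^2)$. Hence $\xi$, $\partial_\lambda\xi$ and $\partial_e\xi$ are all $O(1/e)$, and the first part of Eq. (11) follows from Eq. (12). At the roots, $\partial_\lambda F=O(1)$ and $|\partial_eF|=\pi+O(1/e)$, which proves the second part for large $n$. For the remaining $n$, let $B=\partial_\lambda V_\lambda$. The Hellmann–Feynman formula $\partial_\lambda e_n=\langle n|B|n\rangle$ and the pointwise bound $|B|\le CV_\lambda$ complete the proof.

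Next, integration by parts gives

$$
\|h\psi\|^2=\tfrac14\|\psi''\|^2+\|V_\lambda\psi\|^2+\int V_\lambda|\psi'|^2-\tfrac12\int V_\lambda''|\psi|^2 .
$$

Since $V_\lambda''\le C$ and $h\ge1/4$, it follows that $\|Bh^{-1}\|\le C$. Let $U=e^{-ihs}$ with $0\le s\le2\pi$, and let $U_0$ be obtained from $U$ by replacing each $e_n$ with $n+1/2$. Equation (11) gives $\|h(U-U_0)\|\le C$. Therefore $\|B(U-U_0)\|\le C$, and $\|U^\dagger BU-U_0^\dagger BU_0\|\le C$. The average of $U_0^\dagger BU_0$ over a period is diagonal, with entries $\partial_\lambda e_n$. We conclude that

$$
\Big\|\frac1{2\pi}\int_0^{2\pi}e^{ihs}Be^{-ihs}\,ds\Big\|\le C.\tag{13}
$$

Thus $B$, which is as large as the energy itself, averages to a bounded operator in a single period. This is what makes the cycle time independent of $N$.

A jump $\Delta=-d/(2TK)$ changes the potential by at most $\Delta B+C\Delta^2V_\lambda$. By Eq. (13), it takes the mean energy from $E$ to at most $(1+C\Delta^2)E+C|\Delta|$. After $K$ jumps,

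$$
E_b\le\Big(1+\frac{Cd^2}{KT^2}\Big)E_a+C.\tag{14}
$$

Stroke (c) requires care, since inserting a hard wall suddenly costs infinite energy [18]. Let $\phi$ be a real normalized eigenfunction of $h_\gamma=h+\gamma\delta(x)$, with eigenvalue $e$. Multiplying its equation by $\phi'$ and integrating over each half line gives

$$
\phi'(0^\pm)^2+2e\,\phi(0)^2=2\int_{\pm x>0}|V_\lambda'|\,\phi^2dx .
$$

We add these two identities and use $\phi'(0^+)-\phi'(0^-)=2\gamma\phi(0)$ and $|V_\lambda'|\le C\sqrt{V_\lambda}$. The result is

$$
\phi(0)^2\le\frac{C\sqrt e}{\gamma^2+2e}.\tag{15}
$$

The barrier is a positive rank-one perturbation, so by interlacing the $n$th eigenvalue $e_n^\gamma$ of $h_\gamma$ lies in $(n,n+2)$. For any coefficients $b_n$, using $1\le e^{1-s^2}$ on $[0,1]$,

$$
\int_0^1\Big|\sum_nb_ne^{-ie_n^\gamma s}\Big|^2ds\le C\sum_{n,m}|b_nb_m|\,e^{-(e_n^\gamma-e_m^\gamma)^2/4}\le C\sum_n|b_n|^2.\tag{16}
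$$

The jump from $\gamma_j$ to $\gamma_{j+1}$ costs $2^j|\psi(0)|^2$. We expand $\psi$ in eigenfunctions, average over the waiting time, and apply Eqs. (15) and (16). The mean energy $E_j$ at barrier strength $\gamma_j$ then satisfies

$$
E_{j+1}-E_j\le C(j+1)^3\,2^j\Big\langle\frac{\sqrt{h_{\gamma_j}}}{\gamma_j^2+2h_{\gamma_j}}\Big\rangle\le C(j+1)^3\min\{1,\,2^{-j}\sqrt{E_j}\}.
$$

The first alternative gives $E_j\le E_b+Cj^4$. For $j\ge\log_2(2+E_b)$, inserting this in the second alternative bounds the increments by $C(j+1)^52^{-j/2}$, which is summable. Hence

$$
E_c\equiv\sup_jE_j\le E_b+C\ln^4(2+E_b).\tag{17}
$$

The infinite sequence of jumps has a well-defined limit. Since $\|(e^{-ih_\gamma s}-1)\psi\|^2\le2s\langle h_\gamma\rangle$, the mean distance between successive states is at most $\sqrt{2E_c}\,(j+1)^{-3/2}$, which is summable. Applied to a countable dense set of finite-energy vectors, this shows that the propagators converge strongly to an isometry for almost every schedule. Entropy is therefore conserved.

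The energy forms $h_{\gamma_j}$ increase with $j$ and are lower semicontinuous. By Fatou's lemma, the limiting state has mean energy at most $E_c$ with respect to every one of them. It thus vanishes at $x=0$, and its mean energy with the barrier closed is at most $E_c$.

Stroke (d) multiplies the energies of the two wells by exactly $T_h'/T$ and $T_c'/T$. By Eq. (4), restoring the interaction adds at most $gN^2/2$ on average. Combining this with Eqs. (10), (14) and (17), and using $T\le N$, we obtain

$$
\overline{\langle\Phi'\rangle_1}\le\Big(1+\frac{Cd^2}{KT^2}\Big)\langle\Phi\rangle_0+\frac{CN}{T}\ln^4\big(2+\langle\Phi\rangle_0\big)+\frac{CgN^2}T.\tag{18}
$$

This holds for every incoming state of finite energy, so cycles can be chained without rethermalizing the baths.

For the state $\rho_0$, Eqs. (6) and (7) give $\langle\Phi\rangle_0\le C(T+\varepsilon)\le CN^2$. Entropy is conserved and $T_h'+T_c'=T_h+T_c$, so $\Sigma_1-\Sigma_0=\langle\Phi'\rangle_1-\langle\Phi\rangle_0$. Equations (7) and (18) now prove Eq. (9).

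We turn to the performance of the engine. Assume $\varepsilon\le T$, and fix a schedule for which $\Sigma_1$ is at most twice the bound (9). At least half of all schedules qualify. Let $Q_h$ be the decrease of $\langle H_L\rangle$ and $Q_c$ the increase of $\langle H_R\rangle$. The Hamiltonian returns to its initial form, so $W=Q_h-Q_c$ is the net work of the whole system.

The final state is close to equilibrium at the target temperatures. Its relative entropy to that equilibrium state is at most $\Sigma_1$, which for large $K$ and $\varepsilon\ll T$ is a small fraction of the total entropy $S\simeq\pi^2T/3$. Applying Eq. (6) to $\rho_0$ and $\rho_1$ gives

$$
Q_h=ad\,(2T_h-d)+O(R),\qquad Q_c=ad\,(2T_c+d)+O(R),\tag{19}
$$

where $R=T(d/\sqrt K+\sqrt{T\varepsilon})$.

Now consider any competing cycle that conserves the total atom number and does not lower the entropy. This class includes arbitrary many-body unitaries of any duration. By subadditivity, it also includes the use of an initially uncorrelated working body that is returned to its initial state. The competitor's final state $\tilde\rho$ satisfies $\Sigma(\tilde\rho;T_h',T_c')\ge0$. Subtracting $\Sigma_1$ and rearranging gives

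$$
\tilde W\le W+T_c'\Sigma_1+\Big(1-\frac{T_c'}{T_h'}\Big)(\tilde Q_h-Q_h).\tag{20}
$$

No engine that draws the same heat or less can therefore deliver more than $W+T_c'\Sigma_1$.

For $d=(T_h-T_c)/2$ the last term of Eq. (20) vanishes. Let $W_{\max}$ be the second-law limit, that is, the largest energy decrease compatible with $S(\tilde\rho)\ge S(\rho_0)$. Then

$$
W\ge W_{\max}-CT^2\Big(\frac1K+\frac\varepsilon T\Big),\qquad W_{\max}=\frac{\pi^2}{24}(T_h-T_c)^2+O\big(T^2\sqrt{\varepsilon/T}\big).\tag{21}
$$

The value of $W_{\max}$ follows from Eqs. (19) and (20) on letting $K\to\infty$. As $K\to\infty$ and $\varepsilon/T\to0$, the efficiency $\eta=W/Q_h$ at this maximum work tends to $2\eta_C/(4-\eta_C)$, where $\eta_C=1-T_c/T_h$.

The Carnot efficiency itself is approached by taking a small step, and $K$ need not grow. For small $\varepsilon/T$, choose $d=A\sqrt{T\varepsilon}$. We take $A$ and $K$ large enough, depending only on $T_h/T_c$, that Eq. (19) gives $Q_h\ge adT_h$. By Eqs. (5) and (6),

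$$
\frac{Q_c}{T_c}-\frac{Q_h}{T_h}=\Sigma(\rho_1;T_h,T_c)-\Sigma_0\le C\Big(\frac{d^2}T+\Sigma_1\Big)\le C\varepsilon .
$$

Multiplying by $T_c/Q_h$ yields

$$
\eta\ge\eta_C-C\sqrt{\varepsilon/T}.\tag{22}
$$

For example, take $g=O(1/N)$ and $T_h=N/\ln N$, the scale at which each well condenses [19]. Then $\varepsilon=O(\ln^5N)$. The full cycle extracts a fraction $1-O(1/K+N^{-1}\ln^6N)$ of $W_{\max}$. The small cycle has $\eta_C-\eta=O(N^{-1/2}\ln^3N)$, and it delivers work of order $T\sqrt N\ln^2N$ in a fixed number of trap periods.

The condition $T\ll N$ cannot be dropped for a collisionless engine. Suppose that $g=0$ throughout, and that $T_h=t_hN$ and $T_c=t_cN$ with fixed $t_h>t_c>0$. We show that every cycle generated by a one-body Hamiltonian, however slow, obeys

$$
W\le W_{\max}-cN^2\tag{23}
$$

for large $N$, with $c>0$ depending only on $t_h$ and $t_c$. The mechanism is Gardner's restacking bound [11].

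For $M=N/2$ atoms at temperature $tN$, put $q=e^{-2/(tN)}$. The canonical occupations are [13]

$$
\langle n_k\rangle=\sum_{j=1}^Mq^{jk}\prod_{i=M-j+1}^M(1-q^i).
$$

Each product is bounded by $e^{-j\alpha}$ and tends to it, where $\alpha=u(1/t)$. Hence $\langle n_{\lfloor vN\rfloor}\rangle\to n_t(v)=1/(e^{\alpha+2v/t}-1)$, with exponential domination in $v$. Since $u$ is its own inverse, $\int_0^\infty n_t\,dv=1/2$ and

$$
\frac{\ln Z_M^0}N\to\int_0^{1/2}u(2v/t)\,dv=\frac\alpha2+\int_0^\infty u(\alpha+2v/t)\,dv .
$$

The energy and entropy of the well are thus asymptotic to $N^2\int2v\,n_t\,dv$ and $Nf(t)$. Here $f(t)=\int\sigma(n_t)\,dv$ and $\sigma(n)=(1+n)\ln(1+n)-n\ln n$. The first form of $\ln Z_M^0$ also gives $f(t)=\int_0^{1/2}\sigma\big(1/(e^{2v/t}-1)\big)dv$, so $f$ is continuous and strictly increasing.

Define $t_f\in(t_c,t_h)$ by $2f(t_f)=f(t_h)+f(t_c)$. Thermal states slightly hotter than $t_fN$ in both wells have more entropy than $\rho_0$. The second law therefore permits a final energy $2N^2\int2v\,n_{t_f}\,dv+o(N^2)$.

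One-body evolution, on the other hand, conserves the eigenvalues of the one-body density matrix. The best it can do is to place them on the levels in decreasing order. Its final energy is thus at least $2N^2\int2v\,n_*\,dv-o(N^2)$. Here $n_*$ is the decreasing function whose superlevel sets have the mean length of those of $n_{t_h}$ and $n_{t_c}$.

This function has the same integrals of $n$ and of $\sigma(n)$ as $n_{t_f}$. It differs from $n_{t_f}$, because $n_*(0)=e^{1/t_c}-1>n_{t_f}(0)$. Strict concavity of $\sigma$, with $\sigma'(n_{t_f})=u(1/t_f)+2v/t_f$, gives

$$
0=\int[\sigma(n_*)-\sigma(n_{t_f})]\,dv<\frac1{t_f}\int2v\,(n_*-n_{t_f})\,dv,
$$

which proves Eq. (23).

An experiment would need a one-dimensional trap with separately adjustable curvature on each side, which could be shaped with a micromirror device [20]. The interaction can be switched off at a Feshbach zero crossing, as in $^7$Li [21]. For $\omega_0/2\pi=40$ Hz and $K=10$, the cycle takes less than 0.3 s. The transverse level spacing must exceed $k_BT_h$, and the sudden jumps and the impenetrable barrier are idealizations. We have not evaluated the constant $C$, so we make no numerical prediction for a given $N$. The bounds concern baths with many occupied levels, and do not cover the two-band regime of Ref. [1] or interactions left on during the cycle.

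In summary, a degenerate Bose gas in a split trap forms an isolated engine that produces net work and asymptotically reaches the second-law limit for its finite baths. The time needed for a given accuracy does not grow with the number of atoms, and the result follows from the Schrödinger equation without any hypothesis on thermalization.

---

[1] O. Fialko and D. W. Hallwood, Phys. Rev. Lett. **108**, 085303 (2012); arXiv:1109.1589.

[2] A. Pozas-Kerstjens, E. G. Brown, and K. V. Hovhannisyan, arXiv:1708.06363.

[3] M. Gluza *et al.*, PRX Quantum **2**, 030310 (2021); arXiv:2006.01177.

[4] V. V. Nautiyal, R. S. Watson, and K. V. Kheruntsyan, arXiv:2404.16470.

[5] H. Tajima and M. Hayashi, Phys. Rev. E **96**, 012128 (2017); arXiv:1405.6457.

[6] K. Ito and M. Hayashi, arXiv:1612.04047.

[7] D. Reeb and M. M. Wolf, New J. Phys. **16**, 103011 (2014).

[8] M. H. Mohammady and A. Romito, arXiv:1902.09378.

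[9] P. Lipka-Bartosik and M. Perarnau-Llobet, arXiv:2411.00944.

[10] D. Turaev, Phys. Rev. E **93**, 050203(R) (2016); A. Duca, R. Joly, and D. Turaev, J. Math. Phys. **61**, 101511 (2020).

[11] C. S. Gardner, Phys. Fluids **6**, 839 (1963).

[12] W. Verstraelen, D. Sels, and M. Wouters, arXiv:1702.07654.

[13] W. J. Mullin and J. P. Fernández, Am. J. Phys. **71**, 661 (2003).

[14] S. Boixo, E. Knill, and R. D. Somma, Quantum Inf. Comput. **9**, 833 (2009).

[15] P. Salamon, K. H. Hoffmann, Y. Rezek, and R. Kosloff, Phys. Chem. Chem. Phys. **11**, 1027 (2009); X. Chen *et al.*, Phys. Rev. Lett. **104**, 063002 (2010).

[16] J. Dorignac, J. Phys. A **38**, 6183 (2005); arXiv:quant-ph/0504074.

[17] *NIST Digital Library of Mathematical Functions*, §§5.5, 5.11 and 12.2.

[18] C. M. Bender, D. C. Brody, and B. K. Meister, Proc. R. Soc. A **461**, 733 (2005).

[19] W. Ketterle and N. J. van Druten, Phys. Rev. A **54**, 656 (1996).

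[20] M. Tajik *et al.*, Opt. Express **27**, 33474 (2019).

[21] S. E. Pollack *et al.*, Phys. Rev. Lett. **102**, 090402 (2009).
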